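\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\skel}{skel}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Troupes and Cumulants via a Single Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant proved that if the negatives of a sequence of free cumulants enumerate the trees in a troupe according to insertion-additive statistics, then the negatives of the associated classical cumulants enumerate the decreasing labelings of those trees. We give a short proof that uses only the definitions. The classical expansion of a moment is a signed sum over forests, and the free expansion is part of the same sum. One sign-reversing involution, which either splits a tree or merges two trees, cancels the difference. The same involution proves Defant and Lee's extension of the theorem to weighted troupes and to Boolean and multivariate cumulants.
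\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Expanding a sequence of moments over set partitions produces its \emph{classical cumulants} $c_n$, while expanding it over noncrossing partitions produces its \emph{free cumulants} $\kappa_n$ \cite{Speicher}. For the moments $-1,0,0,\ldots$, one finds that $-\kappa_n$ is the number of binary plane trees with $n-1$ vertices and that $-c_n=(n-1)!$ is the number of decreasing labelings of those trees. Defant \cite[Theorem~6.1]{Defant} discovered that this relationship persists for every \emph{troupe}, which is a family of colored binary plane trees closed under an insertion operation and its inverse. It also persists when the trees are weighted by statistics that add under insertion. The purpose of this article is to give a simpler proof of his theorem, which appears below as Theorem~\ref{Thm:Main}.

We know of two earlier proofs. The original one writes both sides as sums over valid hook configurations. For the trees, this requires the Refined Tree Decomposition Lemma and the Refined Tree Fertility Formula of \cite{Defant}. For the cumulants, it requires a Tutte polynomial formula of Josuat-Verg\`es \cite{Josuat}, a theorem of Greene and Zaslavsky \cite{Greene}, and a bijection of Defant, Engen, and Miller \cite{DEM}.

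The second proof, due to Defant and Lee \cite{DefantLee}, is the closest to ours, and it yields a more general theorem. It starts from two conversion formulas: one of Belinschi and Nica \cite{Belinschi} from Boolean to free cumulants, and one of Arizmendi, Hasebe, Lehner, and Vargas \cite{AHLV} from Boolean to classical cumulants. Defant and Lee factor each tree into \emph{branches} (trees in which no vertex has two children) and then construct a separate bijection for each formula. One matches trees with irreducible noncrossing partitions decorated by branches. The other matches decreasing trees with permutations whose descending runs are decorated by branches.

\medskip

We will not convert between cumulants at all. Instead, we check that the two proposed cumulant sequences give the same moments. The classical moment formula is a signed sum over forests of decreasing trees, and the free moment formula is the part of this sum coming from forests that we call \emph{orderly}. Given a forest, find the largest vertex $j$ that has a child other than $j-1$. If $j$ has two children, perform one decomposition there; if it has one child, perform one insertion there. This is a sign-reversing involution, and it preserves orderliness. A forest with no such vertex is orderly, so the forests that are not orderly cancel in pairs. The argument needs no conversion formula, no factorization into branches, and no generating functions, and it invokes no result from the papers cited above.

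Several of the ingredients have precedents. Insertion and decomposition come from \cite{Defant}. The extra root that we place above each tree plays the part of the extra symbol that Defant and Lee adjoin to their trees, and the link between branches and Boolean cumulants is their discovery. Cancellation by splitting and merging is an old device, familiar from the proof that $\sum_{\sigma\in S_n}(-1)^{\operatorname{cyc}(\sigma)}=0$ for $n\geq 2$. As we recall, a cancellation of this kind on cycles of permutations also underlies the Boolean-to-classical formula in \cite[Section~7]{AHLV}. Our contribution is to carry out the cancellation directly on forests, where one involution handles the classical and free expansions at once.

\subsection{Outline}
Section~\ref{Sec:Background} recalls the definitions. In Section~\ref{Sec:Involution}, we construct the involution, and in Section~\ref{Sec:Main}, we deduce Defant's theorem. Section~\ref{Sec:Multi} obtains the theorem of Defant and Lee in the same way. Section~\ref{Sec:Conclusion} poses a question.

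\subsection{Notation and Terminology}
\begin{itemize}
\item We write $[n]=\{1,\ldots,n\}$, and $\Pi(n)$ is the set of partitions of $[n]$. For a sequence $(u_n)_{n\geq 1}$ and a partition $\rho$, put $(u_\bullet)_\rho=\prod_{B\in\rho}u_{|B|}$.
\item Two disjoint subsets of $[n]$ \dfn{cross} if there are $a<b<c<d$ with $a,c$ in one and $b,d$ in the other. The partitions in which no two blocks cross form the set $\NC(n)$. Those whose blocks are intervals form the subset $\Int(n)$.
\item If we place $1,\ldots,n$ in order around a circle, then the elements of a nonempty set $C\subseteq[n]$ cut the circle into open arcs, which we call the \dfn{gaps} of $C$. A set disjoint from $C$ does not cross $C$ if and only if it lies in a single gap of $C$.
\end{itemize}

\section{Trees, Troupes, and Cumulants}\label{Sec:Background}

\subsection{Troupes}
In a \dfn{binary plane tree}, each vertex has at most one left child and at most one right child. The empty tree is allowed. In a \dfn{colored} binary plane tree, each vertex also receives a color from a fixed finite set that includes black.

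Let $T_1$ and $T_2$ be nonempty colored binary plane trees, and let $v$ be a vertex of $T_1$. To form the \dfn{insertion} $\nabla_v(T_1,T_2)$, put a new black vertex $v^*$ in the position that $v$ occupies in $T_1$, make $v$ (which keeps its descendants) the left child of $v^*$, and make $T_2$ the right subtree of $v^*$. Conversely, if $v^*$ is a black vertex with two children in a tree $T$, then undoing these steps produces a pair $(T_1,T_2)$, called the \dfn{decomposition} of $T$ at $v^*$.

\begin{definition}[\cite{Defant}]
A set ${\bf T}$ of colored binary plane trees is a \dfn{troupe} if
\begin{itemize}
\item every vertex with two children in a tree of ${\bf T}$ is black;
\item for all nonempty $T_1,T_2$ and every vertex $v$ of $T_1$, we have $\nabla_v(T_1,T_2)\in{\bf T}$ if and only if $T_1,T_2\in{\bf T}$.
\end{itemize}
A complex-valued function $f$ on colored binary plane trees is an \dfn{insertion-additive tree statistic} if $f(\nabla_v(T_1,T_2))=f(T_1)+f(T_2)$ for all such $T_1,T_2,v$.
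\end{definition}

Through the end of Section~\ref{Sec:Main}, we fix a troupe ${\bf T}$ and insertion-additive tree statistics $f_1,\ldots,f_r$. Let ${\bf T}_n$ consist of the $n$-vertex trees in ${\bf T}$, and let $w(T)=x_1^{f_1(T)}\cdots x_r^{f_r(T)}$. These are formal monomials, multiplied by adding exponents, so
\begin{equation}\label{Eq:Mult}
w(\nabla_v(T_1,T_2))=w(T_1)\,w(T_2).
\end{equation}

\subsection{Decreasing Trees}
A \dfn{decreasing} tree $\mathcal T$ is a colored binary plane tree labeled with distinct positive integers so that each child is smaller than its parent. We identify vertices with their labels. Erasing the labels leaves the \dfn{skeleton} $\skel(\mathcal T)$, and we put $w(\mathcal T)=w(\skel(\mathcal T))$. Let $\overline{\mathsf D}{\bf T}_n$ be the set of decreasing trees with label set $[n]$ and skeleton in ${\bf T}$.

The \dfn{postorder reading} $\mathcal P(\mathcal T)$ is the word obtained by recursively reading the left subtree of the root, then the right subtree, and then the root. A tree has exactly one labeling by a given set of the right size whose postorder reading is increasing. This labeling is decreasing because each vertex is read after its children.

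\subsection{Cumulants}
The \dfn{classical cumulants} $c_n$ and \dfn{free cumulants} $\kappa_n$ of a sequence of \dfn{moments} $m_n$ in a commutative ring are defined by
\begin{equation}\label{Eq:Moments}
\sum_{\rho\in\Pi(n)}(c_\bullet)_\rho=m_n=\sum_{\rho\in\NC(n)}(\kappa_\bullet)_\rho\qquad(n\geq 1).
\end{equation}
The one-block partition contributes $c_n$ on the left and $\kappa_n$ on the right, and the other terms involve only smaller indices. Hence, any one of the three sequences determines the others.

\section{Splitting and Merging}\label{Sec:Involution}

\begin{definition}
Let $B\subseteq[n]$ have at least two elements. A \dfn{planted tree} on $B$ is a decreasing tree with label set $B$ whose root is black, has no left child, and has a right subtree with skeleton in ${\bf T}$. This right subtree is its \dfn{body}. A \dfn{forest} $F$ on $[n]$ is a partition of $[n]$ without singleton blocks, together with a planted tree on each block. Its \dfn{weight} is
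\[W(F)=\prod_{\mathcal T}(-w(\mathcal T)),\]
where $\mathcal T$ ranges over the bodies of its trees. We call $F$ \dfn{orderly} if its partition is noncrossing and each of its trees has an increasing postorder reading.
\end{definition}

A vertex $j$ of a forest is \dfn{irregular} if it has a child other than $j-1$. In particular, every vertex with two children is irregular. For $k\in[n-1]$, define two sets of forests on $[n]$:
\begin{itemize}
\item $\mathsf S_k$ consists of those whose largest irregular vertex is $k$ and has two children;
\item $\mathsf M_k$ consists of those whose largest irregular vertex is $k+1$ and has one child.
\end{itemize}
The vertex $1$ is a leaf, and the vertex $n$ is a root, so it has just one child. Therefore, each forest with an irregular vertex belongs to exactly one of these sets. We will pair $\mathsf S_k$ with $\mathsf M_k$ as in Figure~\ref{Fig:Move}.

\begin{figure}[ht]
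\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=8mm,font=\scriptsize},
sub/.style={rectangle,draw,minimum size=7mm,font=\scriptsize}]
\node[vx] (a) at (0,2.4) {$k{+}1$};
\node[vx] (b) at (0,1.2) {$k$};
\node[vx] (c) at (-0.9,0) {$v$};
\node[sub] (d) at (0.9,0) {$\mathcal R$};
\draw (a)--(b);
\draw (b)--(c);
\draw (b)--(d);
\draw[->] (2,1.4)--(4,1.4) node[midway,above] {\small split};
\draw[<-] (2,1.0)--(4,1.0) node[midway,below] {\small merge};
\node[vx] (e) at (5.4,2.4) {$k{+}1$};
\node[vx] (f) at (5.4,1.2) {$v$};
\node[vx] (g) at (7,1.2) {$k$};
\node[sub] (h) at (7.9,0) {$\mathcal R$};
\draw (e)--(f);
\draw (g)--(h);
\end{tikzpicture}
\caption{The involution. The vertical edge may be a left or a right edge, and it keeps its side. The vertex $v$ keeps its descendants, and $\mathcal R$ is a nonempty subtree.}\label{Fig:Move}
\end{figure}

\begin{lemma}\label{Lem:Bijection}
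The splitting operation in Figure~\ref{Fig:Move} is a bijection $F\mapsto F'$ from $\mathsf S_k$ to $\mathsf M_k$, and $W(F')=-W(F)$.
\end{lemma}

\begin{proof}
Let $F\in\mathsf S_k$, and let $v$ be the left child of $k$. Since $k$ has two children, it is black and is not a root. Its parent is larger than $k$, hence not irregular. Thus, the parent is $k+1$, and $k$ is its only child. To \dfn{split}, detach $k$ along with its right subtree, and let $v$ take its place below $k+1$. This replaces one body with its decomposition at $k$, so the two new bodies have skeletons in ${\bf T}$. The labels are still decreasing, so the result $F'$ is a forest. Now $k+1$ has the single child $v<k$, and no larger vertex has had its children changed. Hence, $F'\in\mathsf M_k$.

Conversely, let $F'\in\mathsf M_k$, and let $v<k$ be the child of $k+1$. The vertex $k$ is a root: it is not a child of $k+1$, and any larger parent would be irregular. In particular, $k$ and $k+1$ lie in different trees. To \dfn{merge}, let $k$ take the place of $v$ below $k+1$, and make $v$ the left child of $k$. This inserts one body into another at $v$, so the new body has its skeleton in ${\bf T}$. The labels are decreasing because $v<k<k+1$. Now $k$ has two children, $k+1$ is no longer irregular, and no larger vertex has had its children changed. Hence, the result is in $\mathsf S_k$.

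The two operations undo each other. Splitting adds one tree, and it preserves the product of the weights of the bodies by \eqref{Eq:Mult}. Thus, $W(F')=-W(F)$.
\end{proof}

\begin{lemma}\label{Lem:Orderly}
A forest $F\in\mathsf S_k$ is orderly if and only if $F'$ is orderly.
\end{lemma}

\begin{proof}
Say the tree $\mathcal Q$ on $B$ splits into a tree $\mathcal Q_1$ on $B_1$, containing $v$ and $k+1$, and a tree $\mathcal Q_2$ on $B_2$, with root $k$. Consider any other block $C$. Since $k\in B_2$ and $k+1\in B_1$ lie in the same gap of $C$, the set $B=B_1\cup B_2$ lies in a single gap of $C$ if and only if each of $B_1$ and $B_2$ does. So $C$ crosses $B$ if and only if it crosses $B_1$ or $B_2$.

It remains to show that $\mathcal P(\mathcal Q)$ is increasing if and only if $\mathcal P(\mathcal Q_1)$ and $\mathcal P(\mathcal Q_2)$ are increasing and $B_1$ does not cross $B_2$. An only child is read just before its parent, so there are words $\alpha$ and $\gamma$ such that
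\begin{equation}\label{Eq:Post}
\mathcal P(\mathcal Q_1)=\alpha\,v\,(k+1)\,\gamma\qquad\text{and}\qquad\mathcal P(\mathcal Q)=\alpha\,v\,\mathcal P(\mathcal Q_2)\,(k+1)\,\gamma.
\end{equation}
The word $\mathcal P(\mathcal Q_2)$ ends in $k$. Therefore, $\mathcal P(\mathcal Q)$ is increasing if and only if $\mathcal P(\mathcal Q_1)$ and $\mathcal P(\mathcal Q_2)$ are increasing and $v<\min B_2$. When $\mathcal P(\mathcal Q_1)$ is increasing, $v$ and $k+1$ are consecutive elements of $B_1$, and the gap between them contains $k=\max B_2$. In that case, $v<\min B_2$ says exactly that $B_2$ lies in a single gap of $B_1$.
\end{proof}

\begin{corollary}\label{Cor:Cancel}
For each $n\geq 1$, the following sets of forests on $[n]$ have the same total weight: all forests, the orderly forests, and the forests with no irregular vertex.
\end{corollary}

\begin{proof}
If a forest has no irregular vertex, then every edge joins consecutive integers. Each of its trees is then a path whose labels form an interval, so the forest is orderly. The remaining forests cancel in pairs by Lemma~\ref{Lem:Bijection}, and the orderly ones among them are paired with each other by Lemma~\ref{Lem:Orderly}.
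\end{proof}

\section{From Forests to Cumulants}\label{Sec:Main}

\begin{theorem}[{\cite[Theorem~6.1]{Defant}}]\label{Thm:Main}
Let ${\bf T}$ be a troupe, let $f_1,\ldots,f_r$ be insertion-additive tree statistics, and write $w(T)=x_1^{f_1(T)}\cdots x_r^{f_r(T)}$. The free cumulants and the classical cumulants
\[\kappa_n=-\sum_{T\in{\bf T}_{n-1}}w(T)\qquad\text{and}\qquad c_n=-\sum_{\mathcal T\in\overline{\mathsf D}{\bf T}_{n-1}}w(\mathcal T)\qquad(n\geq 1)\]
correspond to each other.
\end{theorem}

\begin{proof}
We must show that the two sums in \eqref{Eq:Moments} agree. We have $c_1=\kappa_1$, and a singleton block crosses nothing. After grouping the terms by their set of singleton blocks and relabeling the other elements in order, we see that it suffices to prove, for every $n\geq 1$, that the sums agree when restricted to partitions without singletons.

Let $|B|\geq 2$. The body of a planted tree on $B$ is an arbitrary decreasing tree on $B\setminus\{\max B\}$ with skeleton in ${\bf T}$. Summing $-w$ over these bodies gives $c_{|B|}$. Summing only over those with increasing postorder reading gives $\kappa_{|B|}$, since each skeleton then occurs once. Thus, the restricted classical sum is the total weight of all forests on $[n]$, and the restricted free sum is the total weight of the orderly forests on $[n]$. These are equal by Corollary~\ref{Cor:Cancel}.
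\end{proof}

\begin{example}
Let ${\bf T}$ consist of all binary plane trees with black vertices, and take $r=0$ and $n=4$. There are six forests with one tree, each of weight $-1$, and three forests with two trees, each of weight $1$. Four of these forests have irregular vertices, and they form two pairs. The tree whose body has root $3$, left child $1$, and right child $2$ splits into trees on $\{1,4\}$ and $\{2,3\}$; both of these forests are orderly. The tree whose body has root $3$, left child $2$, and right child $1$ splits into trees on $\{2,4\}$ and $\{1,3\}$; neither of these forests is orderly. The three totals in Corollary~\ref{Cor:Cancel} are $-6+3$, $-5+2$, and $-4+1$.
\end{example}

\section{Boolean and Multivariate Cumulants}\label{Sec:Multi}

The involution never changes a label, so it also proves the generalization in \cite{DefantLee}. We first recall that setting.

Fix a set $I$ and a commutative ring $\mathbb K$. An \dfn{$I$-colored} binary plane tree has a color from $I$ at each vertex, as well as one \dfn{extra color} from $I$. The insertion $\nabla_v(T_1,T_2)$ now gives $v^*$ the extra color of $T_2$ and retains the extra color of $T_1$. A \dfn{weighted troupe} is a $\mathbb K$-valued function $\tau$ on $I$-colored trees that vanishes on empty trees and satisfies $\tau(\nabla_v(T_1,T_2))=\tau(T_1)\tau(T_2)$ for nonempty $T_1$ and $T_2$.

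For a nonempty word ${\bf i}=i_1\cdots i_n$ over $I$, let $d({\bf i})$ be the sum of $\tau$ over the decreasing binary plane trees on $[n-1]$, where vertex $j$ has color $i_j$ and the extra color is $i_n$. Let $t({\bf i})$ be the part of this sum coming from trees with increasing postorder reading, and let $b({\bf i})$ be the part coming from branches. For $B\subseteq[n]$, write ${\bf i}_B$ for the subword in positions $B$.

Suppose we are given moments $m({\bf i})\in\mathbb K$, such as the joint moments $\varphi(X_{i_1}\cdots X_{i_n})$ of elements of a noncommutative probability space. Their classical, free, and \dfn{Boolean} cumulants $c$, $\kappa$, and $\beta$ are the unique functions on nonempty words satisfying
\[m({\bf i})=\sum_{\rho\in\Pi(n)}\prod_{B\in\rho}c({\bf i}_B)=\sum_{\rho\in\NC(n)}\prod_{B\in\rho}\kappa({\bf i}_B)=\sum_{\rho\in\Int(n)}\prod_{B\in\rho}\beta({\bf i}_B).\]

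\begin{theorem}[{\cite[Theorem~4.1]{DefantLee}}]
For every weighted troupe, the identities $c=-d$, $\kappa=-t$, and $\beta=-b$ are equivalent.
\end{theorem}

\begin{proof}
Fix ${\bf i}=i_1\cdots i_n$. Define forests on $[n]$ as before, except that every nonempty decreasing binary plane tree may be a body and that each vertex $j$, root or not, has color $i_j$. The extra color of a body is the color of the root above it, and we use $\tau$ in place of $w$. Merging is then insertion of $I$-colored trees, and splitting is its inverse, so the proofs in Section~\ref{Sec:Involution} apply with the checks on black vertices and on membership in ${\bf T}$ omitted.

A forest has no irregular vertex exactly when its blocks are intervals and its bodies are branches. Since $d$, $t$, and $b$ vanish on words of length $1$, Corollary~\ref{Cor:Cancel} becomes
\[\sum_{\rho\in\Pi(n)}\prod_{B\in\rho}(-d({\bf i}_B))=\sum_{\rho\in\NC(n)}\prod_{B\in\rho}(-t({\bf i}_B))=\sum_{\rho\in\Int(n)}\prod_{B\in\rho}(-b({\bf i}_B)).\]
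By the uniqueness of cumulants, each of the three identities holds if and only if $m({\bf i})$ equals this common value for every ${\bf i}$.
\end{proof}

\section{Concluding Remarks and an Open Problem}\label{Sec:Conclusion}

The valid hook configurations in \cite{Defant} give information beyond Theorem~\ref{Thm:Main}: they count the decreasing trees with any prescribed postorder reading. Defant uses this to study descents of postorder readings, and hence of stack-sorted permutations. Our involution does not recover those results. By \eqref{Eq:Post}, merging creates a new descent only when $v$ exceeds the first letter of $\mathcal P(\mathcal Q_2)$, so the number of descents plus $1$ is not always additive.

\begin{question}
Can the involution be modified to prove the generating function identities for descents of postorder readings in \cite[Section~7]{Defant}?
\end{question}

\end{document}
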